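\documentclass[prb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ae}{A_{\rm ext}}
\newcommand{\Be}{B_{\rm ext}}
\newcommand{\Fm}{F_{\rm mat}}
\newcommand{\Fmin}{F_{\rm min}}
\newcommand{\Fc}{F_{\rm comb}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\sd}[1]{\sigma\!\cdot\!#1}
\begin{document}
\title{The free energy of electrons in a fluctuating magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the free energy of a magnetic material defined by a trace over both the electrons and a classical vector potential. For electrons with $g=2$ and any locally stable interaction, we prove that the trace has a limit when the short-distance cutoff is removed. No counterterm is needed, and the free energy per unit volume converges at a rate independent of the size and shape of the sample. For every other $g\ge0$ the free energy of an electron diverges, and for $g<2$ we find the exact coefficient. We also bound, uniformly in the volume, the error made by minimizing over the vector potential instead of tracing over it, and we show that the magnetic thermodynamic identities hold exactly in the theory without a cutoff.
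\end{abstract}
\maketitle

\section{Introduction}

The currents in a material produce a magnetic field of their own, and this field fluctuates thermally. Narayan and Young\cite{NY} argued that the proper Hamiltonian in an applied field $\Be$ is
\begin{equation}
{\cal H}_{\rm mat}={\cal H}_0(\{p-qA\})+\frac12\int (B-\Be)^2 ,
\label{Hmat}
\end{equation}
that the trace should run over both the material and the vector potential $A$, and that the resulting free energy obeys $\delta\Fm=-\int M\cdot\delta\Be$. They obtained the other common forms of this identity after replacing the trace over $A$ by a minimization. Their argument assumes that the trace exists and that the replacement is accurate. Neither is obvious. A classical thermal magnetic field is white noise, so the term $q^2A^2$ in the kinetic energy is infinite, and a typical $A$ is far from the minimizing one.

Earlier work avoids this difficulty. With $A$ determined by minimization, stability is well understood.\cite{FLL,Feff,LLS} The trace over a classical $A$ was carried out for spinless charges by El Boustani, Buenzli and Martin,\cite{EBM} with a fixed cutoff. For the quantized field, Lieb and Loss\cite{LL} proved an extensive lower bound on the free energy, which depends on the cutoff. The thermodynamic limit is known for lattice dipoles,\cite{Griffiths} recently also for classical dipoles in an applied field,\cite{Jiang} but these have no orbital motion. In the theory of singular random operators, a single spinless particle in a white noise magnetic field has been treated in two dimensions, after an infinite subtraction.\cite{MM}

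Here we remove the cutoff for interacting electrons in three dimensions, with errors proportional to the volume. The divergence of $q^2A^2$ is cancelled by the spin coupling, to all orders, when $g=2$. We then justify the minimization and derive exact forms of the four magnetic identities of Ref.~\onlinecite{NY}.

We measure lengths in units of an interatomic distance $d$ and energies in units of $\hbar^2/2md^2$, and set $k_B=1$, $\beta=1/T$. Fields are normalized as in Eq.~(\ref{Hmat}). Then $q^2=2\pi r_e/d$, where $r_e$ is the classical electron radius. Integrals are over all space unless marked otherwise, $\|\cdot\|$ is the $L^2$ norm, and repeated vector indices are summed.

\section{Hamiltonian and free energy}

The sample is a bounded open set $\Omega$ with Dirichlet boundary conditions. We cover it with those of the overlapping cubes $Q_z=z+(-1,1)^3$, $z\in\mathbb{Z}^3$, that meet it. Their number $V$ serves as the volume.

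With $a=qA$, the kinetic energy of an electron is
\begin{equation}
h_g[a]=(p-a)^2-\frac g2\,\sigma\cdot(\nabla\times a).
\end{equation}
Except in Sec.~\ref{sec:g} we take $g=2$. The quadratic form of $h[a]=h_2[a]$ is then $\|D[a]\psi\|^2$, where $D[a]=\sigma\cdot(p-a)$. At fixed $a$ and chemical potential $\mu$ the free energy is
\begin{equation}
F_0[a]=-T\ln\Tr\exp\Big[-\beta\Big(\sum_{i=1}^N h[a]_i+U-\mu N\Big)\Big],
\end{equation}
with the trace over fermion states of all $N$.

The potential energy $U$ is a symmetric measurable function of the positions, which vanishes for $N=0$ and may equal $+\infty$. We assume only that it is \textit{locally stable}, meaning that removal of a particle costs a bounded energy:
\begin{equation}
U(x_1,\dots,x_{N-1})\le U(x_1,\dots,x_N)+c_0 .
\label{stable}
\end{equation}
This allows any one-body potential bounded below, any repulsive pair forces, and bounded attractive forces of finite range between particles with hard cores. It implies $U\ge-c_0N$. The empty state shows that $F_0\le0$.

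Let ${\cal A}$ be the Hilbert space of real vector potentials $A\in L^6(\mathbb{R}^3)$ with $\nabla\cdot A=0$ and $\|A\|_*^2=\int B^2=\int|\nabla A|^2<\infty$. The applied potential $\Ae$ is any element of ${\cal A}$. The weight $\exp(-\beta\int B^2/2)$ defines the free thermal field $A_0=\sqrt T\sum_n\zeta_ne_n$, where $\{e_n\}$ is an orthonormal basis of ${\cal A}$ and the $\zeta_n$ are independent standard Gaussians. Its spectral density is $T(\delta_{ij}-k_ik_j/k^2)/k^2$. We write $\E$ for averages over fields.

To introduce a cutoff we give the electron a form factor. Let $0\le f\le1$ be smooth, with $f=1$ on $[0,1]$ and $f=0$ on $[2,\infty)$, and put $S_\Lambda=f(|p|/\Lambda)$. The trace associated with Eq.~(\ref{Hmat}), divided by its value with no sample, gives
\begin{equation}
F_\Lambda=-T\ln\E\exp\{-\beta F_0[qS_\Lambda(\Ae+A_0)]\}.
\label{FL}
\end{equation}
Minimization, for which no cutoff is needed, gives instead
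\begin{equation}
\Fmin=\inf_{A_1\in{\cal A}}\Big\{F_0[qA_1]+\frac12\|A_1-\Ae\|_*^2\Big\}.
\label{Fmin}
\end{equation}

We shall measure errors against the extensive quantity
\begin{equation}
X=V+q^2\int\Be^2 .
\end{equation}
Except in Sec.~\ref{sec:g}, constants $C$ depend only on $f$ and on an upper bound for $q$, $T$, $|\mu|$ and $c_0$. They do not depend on $\Omega$, $\Be$, $\Lambda$ or any other feature of $U$. The next three sections prove that \textit{$\Fm=\lim_{\Lambda\to\infty}F_\Lambda$ exists, is independent of $f$, lies in $[-CX,0]$, and satisfies}
\begin{align}
|F_\Lambda-\Fm|&\le CX\,\Lambda^{-1/30}\qquad(\Lambda\ge1),\label{main1}\\
|\Fm-\Fmin|&\le CX\,(q^2T)^{1/60}.\label{main2}
\end{align}

\section{One electron}\label{sec:one}

We first find how a wave function must be altered when the cutoff changes by at most a factor of two. We multiply it by a matrix built from the noise. Similar changes of variable are used for singular stochastic equations.\cite{HL,GIP}

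Let $\Lambda\ge2$. Let $S'$ and $S''$ be smoothing operators as above, with cutoffs in $[\Lambda/2,\Lambda]$ in either order, and possibly with different $f$. Put $w'=qS'A_0$ and $w''=qS''A_0$. Their difference contains only wave numbers $\Lambda/2\le|k|\le2\Lambda$.

We say that a random field $\phi$ has \textit{size} $\Lambda^\alpha$ if it is stationary, is of degree at most two in $A_0$, contains only wave numbers $|k|\le4\Lambda$, and has root mean square at most $C\Lambda^\alpha$. The $L^n$ norm of a Gaussian polynomial of fixed degree is at most $C_n$ times its $L^2$ norm.\cite{Janson} Writing $\phi=S_{4\Lambda}\phi$ and applying H\"older's inequality to the convolution, we get
\begin{equation}
\E\sup_{Q_z}|\phi|^n\le C_n\Lambda^{3+n\alpha}.
\label{sup}
\end{equation}
Set $\delta=1/60$. Given a finite list of such fields, we call $Q_z$ \textit{regular} if each obeys $|\phi|\le\Lambda^{\alpha+\delta}$ there. By Eq.~(\ref{sup}), a cube is irregular with probability at most $C_n\Lambda^{-n}$ for every $n$.

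Define $G_\kappa=(\sd p)|p|^{-2}(1-S_\kappa)$, so that $(\sd p)G_\kappa=1-S_\kappa$. Its kernel is $O(|x|^{-2})$ at the origin and decays rapidly, so by scaling its $L^1$ norm is $C/\kappa$. With $\kappa_1=\Lambda^{1/2}$ and $\kappa_2=\Lambda^{3/4}$, introduce the $2\times2$ matrix fields
\begin{equation}
\begin{aligned}
t_1&=(\sd p)|p|^{-2}\,\sd{(w''-w')},&\qquad u&=G_{\kappa_1}\,\sd{w'},\\
r&=\sigma_jt_1(p_ju)-(\sd{w''})t_1,& t_2&=-G_{\kappa_2}r .
\end{aligned}
\end{equation}
From the spectral density of $A_0$, the fields $w'$, $w''$ and $p_ju$ have size $\Lambda^{1/2}$, while $S_{\kappa_1}w'$, $u$ and $t_1$ have sizes $\Lambda^{1/4}$, $\Lambda^{-1/4}$ and $\Lambda^{-1/2}$ respectively. Hence $r$ has size $1$ and $t_2$ has size $\Lambda^{-3/4}$.

The long-wavelength part of $r$ is smaller than $r$ itself. First, $\E r=0$, because the multiplier defining $t_1$ is odd in $k$, whereas those defining $p_ju$ and $w''$ are even, as is the spectral density. This is why no counterterm will appear. Second, suppose two jointly stationary Gaussian fields have spectral densities $\varrho_1$ and $\varrho_2$. By Wick's theorem and the Schwarz inequality, their centered product has spectral density at most $C\varrho_1*\varrho_2$. For the products in $r$ this is at most $C\sup\varrho_1\int\varrho_2\le C\Lambda^{-4}\Lambda$. Integrating over $|k|\le2\kappa_2$, we find that $S_{\kappa_2}r$ has size $\Lambda^{-3/8}$. Regularity will refer to all the fields just listed.

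Now let $a\in{\cal A}$ be arbitrary; it may depend on the noise. Write $b=\nabla\times a$, $\Pi=p-a$ and $D'=D[a+w']$. For a smooth matrix field $y$,
\begin{equation}
D[a](y\psi)=[(\sd p)y]\psi+\sigma_jy\,\Pi_j\psi ,
\label{leib}
\end{equation}
and the identity $\Pi^2=D[a]^2+\sd b$ gives
\begin{equation}
\|\Pi\psi\|\le\|D[a]\psi\|+\||b|^{1/2}\psi\| .
\label{ell}
\end{equation}
Let $\psi\in H^1$ vanish outside the regular cubes, and put
\begin{equation}
n(\psi)=\|D'\psi\|+\|(1+|b|)^{1/2}\psi\| .
\end{equation}
Equation (\ref{ell}) gives $\|\Pi\psi\|\le C\Lambda^{1/2+\delta}n(\psi)$. To isolate the large part of $\Pi\psi$, set $\varphi=(1-u)\psi$. Then
\begin{equation}
D[a]\varphi=D'\psi+(\sd{S_{\kappa_1}w'})\psi-\sigma_ju\Pi_j\psi,\qquad
\Pi_j\varphi=[\Pi_j-(p_ju)]\psi-u\Pi_j\psi .
\label{phi}
\end{equation}
Applying Eq.~(\ref{ell}) to $\varphi$, we obtain
\begin{equation}
\|[\Pi_j-(p_ju)]\psi\|\le C\Lambda^{1/4+2\delta}n(\psi).
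\end{equation}

Finally let $t=t_1+t_2$. From Eq.~(\ref{leib}) and the definitions,
\begin{equation}
D[a+w''](1+t)\psi-D'\psi=(S_{\kappa_2}r)\psi+\sigma_jt_1[\Pi_j-(p_ju)]\psi
+\sigma_jt_2\Pi_j\psi-(\sd{w''})t_2\psi .
\end{equation}
Each term on the right has norm at most $C\Lambda^{-1/4+3\delta}n(\psi)$. Hence, \textit{on the regular cubes and for every $a$,}
\begin{equation}
|t|\le2\Lambda^{-1/5},\qquad
\|D[a+w''](1+t)\psi-D[a+w']\psi\|\le C\Lambda^{-1/5}n(\psi).
\label{step}
\end{equation}

\section{Counting states}\label{sec:count}

A strong magnetic field creates states of low kinetic energy. We need a bound on their number that does not involve the cutoff. Let $w=qS_\Lambda A_0$ with $\Lambda\ge1$, $D=D[a+w]$ and $h=h[a+w]$.

Fix a cube $Q_z$. Use Eq.~(\ref{step}) to lower the cutoff in $w$ through the values $\Lambda_j=2^{-j}\Lambda$, keeping $a$ fixed. Stop at the first $j$ for which $\Lambda_j\le\Lambda_*$ or the cube is irregular for the next step. Let $Y$ be the product of the factors $1+t$ used. Since $\sum_j\Lambda_j^{-1/5}\le C\Lambda_*^{-1/5}$ over these steps, a large constant $\Lambda_*$ ensures $|Y-1|\le1/2$ on $Q_z$. Each step multiplies $n$ by at most $1+C\Lambda_j^{-1/5}$, and the product of these factors is bounded.

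Let $\xi_z=1+\sup_{Q_z}|qS_{\Lambda_j}A_0|^2$, evaluated where we stopped. Summing over the stopping index, and using Eq.~(\ref{sup}), the Schwarz inequality and the rarity of irregular cubes, we have $\E\xi_z^2\le C$. We treat the remaining noise as a bounded potential and use Eq.~(\ref{ell}). For $\psi\in H_0^1(Q_z)$ this gives
\begin{equation}
\|\Pi Y\psi\|^2\le C\|D\psi\|^2+C\int(\xi_z+|b|)|\psi|^2 .
\label{apriori}
\end{equation}
The same holds for $w=0$, with $Y=1$ and $\xi_z=1$.

Let $E_z$ be any number not less than $\int_{Q_z}b^2$. The diamagnetic and Sobolev inequalities give $\|\psi\|_6\le C\|\Pi Y\psi\|$, and H\"older's inequality gives
\begin{equation}
\int|b||\psi|^2\le E_z^{1/2}\|\psi\|_6^{3/2}\|\psi\|^{1/2}.
\label{holder}
\end{equation}
Inserting these in Eq.~(\ref{apriori}) and using Young's inequality, we find
\begin{equation}
\|\psi\|_6^2+\int|b||\psi|^2\le C\|D\psi\|^2+C(\xi_z+E_z^2)\|\psi\|^2 .
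\label{sob}
\end{equation}

The magnetic Cwikel--Lieb--Rozenblum bound\cite{AHS} states that, for $W\ge0$, a subspace on which $\|\Pi\varphi\|^2\le\int W|\varphi|^2$ has dimension at most $C\int W^{3/2}$, whatever $a$ is. Apply it to $\varphi=Y\psi$. It follows that $h_z$, the operator $h$ with Dirichlet conditions on $Q_z$, has at most
\begin{equation}
C(\lambda^{3/2}+m_z),\qquad m_z=\xi_z^{3/2}+E_z^{3/4},
\label{count}
\end{equation}
eigenvalues below $\lambda$. It is essential that $m_z$ grows less than linearly with the field energy. We put $\cM=\sum_zm_z$.

Choose translates $\eta_z$ of one smooth real function, supported in $Q_z$, with $\sum_z\eta_z^2=1$ on $\Omega$. Expanding the squares gives
\begin{equation}
\sum_z\|D\eta_z\psi\|^2=\|D\psi\|^2+\sum_z\||\nabla\eta_z|\psi\|^2 .
\label{ims}
\end{equation}
By the min-max principle the eigenvalues of $h+C$ lie above those of $\bigoplus_zh_z$. Therefore $\Tr e^{-\tau h}\le C\tau^{-3/2}\cM$ for $0<\tau\le1$.

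Now consider the many-electron Gibbs state in the field $a+w$. Let $\gamma$ be its one-body density matrix, $K=\Tr h\gamma$ and $N=\Tr\gamma$. Take any fermion state whose one-body density matrix is $L\gamma L$ with $0\le L\le1$, and call its entropy $S_L$ and its mean particle number $N_L$. Its occupation numbers $\ell_1\ge\ell_2\ge\dots$ lie below those of $\gamma$. Hence $\sum_i\lambda_i\ell_i\le K$, where $\lambda_1\le\lambda_2\le\dots$ are the eigenvalues of $h$. The variational principle for free fermions with levels $y+\tau\lambda_i$, together with $\ln(1+x)\le x$, then gives for every real $y$
\begin{equation}
S_L\le yN_L+\tau K+Ce^{-y}\tau^{-3/2}\cM .
\label{entropy}
\end{equation}
Take $L=1$, a constant $T_*\ge\max(T,1)$, $\tau=1/(2T_*)$ and $y=-(c_0+|\mu|+1)/T_*$. We obtain $F_0\ge K/2+N-C\cM$. Since $F_0\le0$,
\begin{equation}
-C\cM\le F_0[a+w]\le0,\qquad K+N\le C\cM .
\label{gibbs}
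\end{equation}

\section{Many electrons}\label{sec:many}

The electrons change the distribution of the field, so we cannot simply average over $A_0$. We use the Gibbs variational principle,
\begin{equation}
F_\Lambda=\inf_\nu\big\{\E_\nu F_0[qS_\Lambda A]+T\,I(\nu)\big\}.
\label{var}
\end{equation}
Here $\nu$ is a distribution for the total potential $A$, and $I(\nu)<\infty$ is its entropy relative to the distribution of $\Ae+A_0$. Talagrand's inequality\cite{Tal} states that $A$ can be realized jointly with a free field $A_0$ so that
\begin{equation}
A=A_0+A_1,\qquad \frac12\E\|A_1-\Ae\|_*^2\le T\,I(\nu).
\label{tal}
\end{equation}
A similar splitting into noise and a shift of finite energy is used in Ref.~\onlinecite{BG}.

Take $a=qS_\Lambda A_1$ and $E_z=\int_{Q_z}b^2$. Then $\E\cM\le CV+CV^{1/4}(q^2\E\|A_1\|_*^2)^{3/4}$. By Eqs.~(\ref{gibbs}) and (\ref{tal}) and Young's inequality, the braces in Eq.~(\ref{var}) are at least $T I/2-CX$. Thus
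\begin{equation}
-CX\le F_\Lambda\le0 ,
\label{ext}
\end{equation}
and the infimum may be restricted to $\nu$ for which
\begin{equation}
q^2\,\E\|A_1\|_*^2\le CX .
\label{adm}
\end{equation}
The same reasoning with $w=0$ gives both conclusions for $\Fmin$.

Fix such a $\nu$. Take $S'$, $S''$, $w'$, $w''$ as in Sec.~\ref{sec:one}, and set $a'=qS'A_1$, $a''=qS''A_1$ and $v=a''-a'$. We shall turn the Gibbs state in the field $a'+w'$ into a trial state for $a''+w''$. All quantities from Sec.~\ref{sec:count} now refer to $a'+w'$, with
\begin{equation}
E_z=\int_{Q_z}\big(|\nabla\times a'|^2+|\nabla v|^2+\Lambda^2v^2\big).
\end{equation}
Since $v$ has no wave numbers below $\Lambda/2$, Eq.~(\ref{adm}) gives $\E\sum_zE_z\le CX$. Hence $\E\cM\le\E\sum_zm_z^{4/3}\le CX$. We may assume $\epsilon=2\Lambda^{-1/5}\le1$, since for bounded $\Lambda$ the estimate we seek, Eq.~(\ref{compare}), follows from Eq.~(\ref{gibbs}).

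Put $R=\Lambda^{4/25}$. Call a cube \textit{good} if it is regular, $\xi_z\le R$ and $E_z\le R$, and \textit{bad} otherwise. Let $\cZ$ be the set of cubes that overlap a bad cube. Markov's inequality gives $\E|\cZ|\le CX/R$. Because $0\le\eta_z\gamma\eta_z\le1$, Eqs.~(\ref{count}), (\ref{ims}) and (\ref{gibbs}) imply, for any $\lambda>0$,
\begin{equation}
N_\cZ\equiv\sum_{z\in\cZ}\Tr\eta_z\gamma\eta_z
\le C\lambda^{3/2}|\cZ|+C\sum_{z\in\cZ}m_z+C\cM/\lambda .
\end{equation}
Take $\lambda=R^{1/2}$, and bound the mean of the middle sum by $(\E|\cZ|)^{1/4}(\E\sum_zm_z^{4/3})^{3/4}$. Then
\begin{equation}
\E N_\cZ\le CXR^{-1/4}=CX\Lambda^{-1/25}.
\label{few}
\end{equation}
Thus few electrons lie near bad cubes.

We cannot just multiply the many-body wave function by $\prod_i[1+t(x_i)]$, which may change its norm exponentially in the volume. Instead we allow a few electrons to be lost. Let $\chi=(\sum_{\rm good}\eta_z^2)^{1/2}$, and define the matrix fields
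\begin{equation}
J=(1-\epsilon)(1+t)\chi,\qquad L=(1-J^\dagger J)^{1/2}.
\end{equation}
Since $|J|\le1$, the map $\psi\mapsto(J\psi,L\psi)$ is an isometry into two copies of the one-electron space. Apply it to every electron and trace out the second copy. This is the standard localization of a state in Fock space.\cite{Lewin} The retained electrons form our trial state, with one-body density matrix $J\gamma J^\dagger$. The lost ones have density matrix $L\gamma L$. As $L^2\le4\epsilon+1-\chi^2$,
\begin{equation}
N_L\le4\epsilon N+N_\cZ .
\label{lost}
\end{equation}

The isometry acts point by point, so it preserves the joint distribution of the positions. The retained positions are a subset of the original ones. By Eq.~(\ref{stable}), the potential energy therefore rises by at most $c_0N_L$. By subadditivity, the entropy falls by at most $S_L$. Equation (\ref{entropy}) with $\tau=1/\Lambda$ and $y=\frac52\ln\Lambda$ gives
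\begin{equation}
S_L\le CN_L\ln\Lambda+C\cM/\Lambda .
\label{SL}
\end{equation}

It remains to estimate the kinetic energy. Write $P(\psi)=\|D'\psi\|^2+\|\psi\|^2$, where $D'=D[a'+w']$. Applying Eq.~(\ref{sob}) to $\eta_z\psi$ and summing over good cubes gives $n(\chi\psi)^2\le CR^2P(\psi)$. On a good cube $\|v\|_3^2\le\|v\|_2\|v\|_6\le CR/\Lambda$, so in the same way $\|v\chi\psi\|^2\le CR^3\Lambda^{-1}P(\psi)$. Equation (\ref{step}) now yields
\begin{align}
\|D[a''+w'']J\psi\|&\le\|D'\chi\psi\|+C\Lambda^{-1/5}n(\chi\psi)+2\|v\chi\psi\|\nonumber\\
&\le\|D'\chi\psi\|+C\Lambda^{-1/25}P(\psi)^{1/2}.
\end{align}
The functions $\chi$ and $(\sum_{\rm bad}\eta_z^2)^{1/2}$ have bounded gradients, which vanish in $\Omega$ outside the bad cubes. Equation (\ref{ims}) for this pair gives $\|D'\chi\psi\|^2\le\|D'\psi\|^2+C\sum_{z\in\cZ}\|\eta_z\psi\|^2$. Summing over the eigenfunctions of $\gamma$, we see that the kinetic energy of the trial state is at most
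\begin{equation}
K+CN_\cZ+C\Lambda^{-1/25}(K+N).
\end{equation}

Collecting these estimates, $F_0[a''+w'']-F_0[a'+w']\le C(N_\cZ+\Lambda^{-1/25}\cM)\ln\Lambda$. By Eq.~(\ref{few}),
\begin{equation}
\E F_0[a''+w'']\le\E F_0[a'+w']+CX\Lambda^{-1/30}.
\label{compare}
\end{equation}
The term $I(\nu)$ in Eq.~(\ref{var}) does not depend on the cutoff, and $S'$ and $S''$ may be interchanged. The two free energies therefore differ by at most $CX\Lambda^{-1/30}$. Summing over successive doublings of the cutoff proves that $\Fm$ exists, is independent of $f$, and satisfies Eq.~(\ref{main1}).

The same argument compares the trace with the minimum. By Eq.~(\ref{ext}) and its analogue for $\Fmin$, we may assume $q^2T\le1/4$. Choose $\Lambda=(q^2T)^{-1/2}$. For $(a',w')$ and $(a'',w'')$ take, in either order, the pairs
\begin{equation}
(qS_\Lambda A_1,\;qS_\Lambda A_0)\qquad\mbox{and}\qquad(qA_1,\;0).
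\end{equation}
The noise has size $(q^2T\Lambda)^{1/2}=\Lambda^{-1/2}$, so Eq.~(\ref{step}) holds with $t=0$ on the cubes that are regular for this one field. Again $v$ has no wave numbers below $\Lambda/2$. Hence Eq.~(\ref{compare}) holds as before.

In one order, Eqs.~(\ref{Fmin}), (\ref{var}) and (\ref{tal}) give $\Fmin\le F_\Lambda+CX\Lambda^{-1/30}$. For the other, let $A_1$ nearly minimize Eq.~(\ref{Fmin}), and let $\nu$ be the distribution of $A_0+A_1$. Then $T I(\nu)=\|A_1-\Ae\|_*^2/2$, and so $F_\Lambda\le\Fmin+CX\Lambda^{-1/30}$. Together with Eq.~(\ref{main1}), this proves Eq.~(\ref{main2}).

\section{Other values of $g$}\label{sec:g}

To compare different $g$ we fix $N\ge1$, and let $F_{N,\Lambda}$ be Eq.~(\ref{FL}) with the trace restricted to $N$ electrons and $\mu=0$. In this section constants may depend on everything except $\Lambda$, which is large. To exclude trivial cases, we assume that some normalized antisymmetric $\Phi\in C_c^\infty(\Omega^N)$ has finite potential energy, and that the one-body potential is bounded on some ball in $\Omega$.

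For $g=2$, the series $\sum_Ne^{\beta\mu N}e^{-\beta F_{N,\Lambda}}$ has a limit for every $\mu$, so by Vitali's theorem each coefficient has a limit. To see that the limit is positive, use Eq.~(\ref{step}) to \textit{raise} the cutoff by doublings, starting between a large constant $\Lambda_*$ and $2\Lambda_*$. With probability at least $1/2$, all cubes are regular at all steps. The product $Y$ of the factors $1+t$ then has $|Y-1|\le1/2$, and the trial function $\prod_iY(x_i)\Phi$ has energy bounded independently of $\Lambda$. Thus $F_{N,\Lambda}$ has a finite limit.

Next let $s=g/2$ lie in $[0,1)$, so that $h_g[a]=sD[a]^2+(1-s)(p-a)^2\ge0$. With $w=qS_\Lambda A_0$, direct expansion gives
\begin{equation}
h_g[a+w]=D[a+sw]^2+(1-s)\,\sd b+(1-s^2)w^2-2(1-s)\,w\cdot\Pi .
\label{hg}
\end{equation}
Put $\kappa=\Lambda^{3/4}$ and $u=G_\kappa\,\sd w$, and write
\begin{equation}
w=S_\kappa w+\nabla\times c,\qquad
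w^2=\E w^2+S_\kappa(w^2-\E w^2)+\nabla\cdot y ,
\end{equation}
where $c=|p|^{-2}\nabla\times(1-S_\kappa)w$ and $y=-\nabla|p|^{-2}(1-S_\kappa)w^2$. Here $w$ and $\nabla u$ have size $\Lambda^{1/2}$, $S_\kappa w$ has size $\Lambda^{3/8}$, $y$ has size $\Lambda^{1/4}$, and $u$ and $c$ have size $\Lambda^{-3/8}$. The spectral density of $w^2-\E w^2$ is at most $C|k|^{-2}*|k|^{-2}=C'/|k|$, so $S_\kappa(w^2-\E w^2)$ has size $\Lambda^{3/4}$.

Suppose that all cubes are regular for these fields, that $\int b^2\le C\Lambda$, and that $\psi$ is normalized with $\|\Pi\psi\|\le C\Lambda^{1/2+\delta}$. As in Eq.~(\ref{holder}), $\int|b||\psi|^2\le C\Lambda^{5/4+3\delta/2}$. Put $\varphi=(1-su)\psi$, and take the four terms of Eq.~(\ref{hg}) in turn.

(i) As in Eq.~(\ref{phi}), $\|D[a+sw]\psi-D[a]\varphi\|\le C\Lambda^{3/8+\delta}$. The squared norms therefore differ by $O(\Lambda^{7/8+2\delta})$.

(ii) Replacing $\psi$ by $\varphi$ in the second term costs $O(\Lambda^{7/8+5\delta/2})=O(\Lambda^{11/12})$.

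(iii) An integration by parts gives $\int w^2|\psi|^2=\E w^2+O(\Lambda^{3/4+2\delta})$.

(iv) The current $j=\mathrm{Re}\,\psi^\dagger\Pi\psi$ obeys $|\nabla\times j|\le C|\Pi\psi|^2+|b||\psi|^2$. Hence $\int w\cdot j=\int S_\kappa w\cdot j+\int c\cdot\nabla\times j=O(\Lambda^{11/12})$.

Altogether,
\begin{equation}
\langle\psi,h_g[a+w]\psi\rangle=\langle\varphi,h_g[a]\varphi\rangle+\Sigma+O(\Lambda^{11/12}),
\qquad\Sigma=(1-s^2)\,\E w^2 .
\label{shift}
\end{equation}
The derivation is unchanged if $\psi$ also depends on the other electrons. Take $a=qS_\Lambda\Ae$ and the trial function $\prod_i[1-su(x_i)]^{-1}\Phi$. Since all cubes are regular with probability at least $1/2$, we get $F_{N,\Lambda}\le N\Sigma+C\Lambda^{11/12}$.

For the lower bound, let $\lambda_1\ge0$ be the lowest eigenvalue of $h_g[a+w]$. If $\lambda_1\le\Sigma$, its eigenfunction satisfies the assumed bound on $\|\Pi\psi\|$. Thus $\lambda_1\ge\Sigma-C\Lambda^{11/12}$ whenever the cubes are regular and $\int b^2\le C\Lambda$. The diamagnetic inequality for the heat kernel\cite{AHS} gives $\Tr e^{-\beta h_g}\le C\tau^{-3/2}e^{-(\beta-\tau)\lambda_1}$ for $0<\tau\le\beta$. Taking $\tau=\beta$ and $\tau=1/\Lambda$, the $N$-electron free energy in the fixed field is at least $-C$, and also at least $N(1-T/\Lambda)\lambda_1-C\ln\Lambda$.

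Now use Eqs.~(\ref{var}) and (\ref{tal}) at fixed $N$, with $a=qS_\Lambda A_1$. Either $\|A_1-\Ae\|_*^2/2\ge N\Sigma$, or else $\int b^2\le C\Lambda$. In both cases, if the cubes are regular, the electronic free energy plus $\|A_1-\Ae\|_*^2/2$ is at least $N\Sigma-C\Lambda^{11/12}$. Irregular cubes occur with probability $O(1/\Lambda)$, and then the sum is still at least $-C$. Evaluating $\E w^2$, we conclude that
\begin{equation}
F_{N,\Lambda}=N\Big(1-\frac{g^2}4\Big)\frac{q^2T\Lambda}{\pi^2}\int_0^\infty f(k)^2dk+O(\Lambda^{11/12}),
\qquad0\le g<2 .
\label{main3}
\end{equation}

For $g>2$ the known instability of the minimization problem\cite{FLL} survives the fluctuations. The lowest Landau level has negative energy. Truncating the state and the field, and then smoothing the field, we obtain $\psi\in C_c^\infty$ and $a\in{\cal A}$, with bounded wave numbers, such that $\langle\psi,h_g[a]\psi\rangle<0$. Rescale them to a length $\ell=C/\Lambda$, with $a\to\ell^{-1}a(x/\ell)$, so that $S_\Lambda a=a$. The kinetic energy becomes $-\Lambda^2/C$. In Eq.~(\ref{var}) take the distribution of $A_0+a/q$. The term $T I$ and the average over the noise each add only $O(\Lambda)$. Hence $F_{1,\Lambda}\le-\Lambda^2/C$.

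\begin{table}[h]
\begin{tabular}{|l|l|}
\hline\hline
$g$-factor & Free energy as $\Lambda\to\infty$\\
\hline\hline
$0\le g<2$ & $F_{N,\Lambda}\to+\infty$, in proportion to $N(1-g^2/4)\,q^2T\Lambda$\\
\hline
$g=2$ & $F_{N,\Lambda}$ and $F_\Lambda$ have finite limits, independent of $f$\\
\hline
$g>2$ & $F_{1,\Lambda}\to-\infty$, at least as fast as $-\Lambda^2$\\
\hline\hline
\end{tabular}
\caption{The trace over the vector potential for different $g$.\label{tabg}}
\end{table}

\section{Thermodynamic identities}

We return to $g=2$. Write $H=\Be$, which ranges over all square integrable fields of zero divergence, and put $G_\Lambda(H)=F_\Lambda-\frac12\int H^2$. Shifting the Gaussian variable in Eq.~(\ref{FL}) gives
\begin{equation}
e^{-\beta G_\Lambda(H)}=\E\exp\Big\{\beta\int H\cdot(\nabla\times A_0)-\beta F_0[qS_\Lambda A_0]\Big\}.
\label{laplace}
\end{equation}
The applied field now couples linearly, even though the magnetism is partly orbital. Equation (\ref{laplace}) is the Laplace transform of a positive measure. On any finite-dimensional space of fields $H$ it is therefore entire, and by Eq.~(\ref{ext}) it is locally bounded uniformly in $\Lambda$. By Vitali's theorem its limit is entire and all its derivatives converge.

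The limit $G=\Fm-\frac12\int H^2$ is thus concave, and analytic on finite-dimensional subspaces. It is bounded on bounded sets, hence locally Lipschitz. Its derivative is consequently of the form $\delta G=-\int\bar B\cdot\delta H$ with $\bar B$ square integrable and divergence free. By Eq.~(\ref{laplace}), $\bar B$ is the limit of the thermal average of the total field, tested against any $\delta H$. Put $M=\bar B-\Be$. This is the transverse part of the magnetization, the only part that enters the identities.\cite{NY} Then, exactly,
\begin{equation}
\delta\Fm=-\int M\cdot\delta\Be .
\label{dF}
\end{equation}
It follows that $\Fm'=\Fm+\int M\cdot\Be$ changes by $\int\Be\cdot\delta M$ when the applied field is varied.

If $G$ were affine on a segment, analyticity would make it affine on the whole line, contradicting $G\le-\frac12\int H^2$. So $G$ is strictly concave, and by the same bound
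\begin{equation}
\Fc(\bar B)=\max_H\Big[G(H)+\int H\cdot\bar B\Big]
\label{Fcomb}
\end{equation}
has exactly one maximizer for every divergence-free $\bar B\in L^2$. The applied and average fields therefore determine each other uniquely. The convex function $\Fc$ is bounded above by $\frac12\int\bar B^2$, so it is continuous, and its only subgradient is that maximizer. Hence $\delta\Fc=\int H\cdot\delta\bar B$. Setting $\tilde F_0=\Fc-\frac12\int\bar B^2$ and inverting Eq.~(\ref{Fcomb}), we get
\begin{equation}
\delta\tilde F_0=-\int M\cdot\delta\bar B,\qquad
\Fm=\min_{\bar B}\Big[\tilde F_0(\bar B)+\frac12\int(\bar B-\Be)^2\Big].
\end{equation}
Minimization is thus exact when it is applied to $\tilde F_0$.

Narayan and Young take the combined free energy to be $F_0+\frac12\int B^2$. Its closed convex envelope, which we call $F_{\rm env}$, is the supremum obtained by putting $\Fmin$ in place of $\Fm$ in Eq.~(\ref{Fcomb}). In both cases, comparison with $H=\bar B$ and Eq.~(\ref{ext}) restrict the supremum to $\int(H-\bar B)^2\le C(V+q^2\int\bar B^2)$. Equation (\ref{main2}) then gives
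\begin{equation}
|\Fc(\bar B)-F_{\rm env}(\bar B)|\le C(q^2T)^{1/60}\Big(V+q^2\int\bar B^2\Big).
\label{env}
\end{equation}

\begin{table}[h]
\begin{tabular}{|l|l|}
\hline\hline
Free energy & Exact change\\
\hline\hline
$\Fm=\lim_{\Lambda\to\infty}F_\Lambda$ & $-\int M\cdot\delta\Be$\\
\hline
$\Fm'=\Fm+\int M\cdot\Be$ & $\int\Be\cdot\delta M$\\
\hline
$\Fc=\Fm'+\frac12\int\Be^2$ & $\int H\cdot\delta\bar B$\\
\hline
$\tilde F_0=\Fm-\frac12\int M^2$ & $-\int M\cdot\delta\bar B$\\
\hline\hline
\end{tabular}
\caption{The four magnetic free energies with all thermal fluctuations of the field included and no cutoff. $M$ and $H$ denote transverse parts, so $H=\Be$.\label{tabF}}
\end{table}

\section{Conclusions}

Tables \ref{tabg} and \ref{tabF} collect what has been proved. The trace proposed in Ref.~\onlinecite{NY} defines a finite, extensive free energy for interacting Pauli electrons, at every temperature and in every applied field of finite energy. By Eq.~(\ref{main1}), the cutoff can be removed uniformly in the size of the sample, so its removal commutes with any thermodynamic limit in which $c_0$ and the applied field energy per unit volume stay bounded. Among $g\ge0$ this is special to $g=2$. In particular, Eq.~(\ref{main3}) shows that purely orbital magnetism, $g=0$, requires an infinite subtraction.

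Equation (\ref{main2}) justifies minimization over the vector potential as $q^2T\to0$. It does not require the minimizer to be unique or the material to be far from a phase transition. Equation (\ref{env}) adds a qualification: the function that approximates the free energy at fixed average field is the convex envelope of $F_0+\frac12\int B^2$.

The results have three limitations. First, we have not optimized the exponents, and they are too small to give useful numerical error bars. Second, the field is classical at all wavelengths, as in Eq.~(\ref{Hmat}), so nothing is claimed about zero-point fluctuations. Third, Eq.~(\ref{stable}) excludes point nuclei. For nuclei of finite size with unscreened Coulomb forces it holds in each sample, so the limit and the identities are valid there, but $c_0$ grows with the sample and uniformity in the volume remains open.

\end{document}
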